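# The structure equations of the tangent sphere bundle from Euler's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tangent sphere bundle of an oriented Riemannian $(n+1)$-manifold carries natural $n$-forms $\alpha_0,\dots,\alpha_n$. The main theorem of Albuquerque's *A fundamental differential system of Riemannian geometry* computes their exterior derivatives. We give a short proof, valid for every metric, dimension and radius. Up to a constant, $\alpha_i$ is the contraction of the radial vector field with a homogeneous form on the whole tangent bundle, and the theorem is Cartan's formula for that form.

## 1. The theorem

Let $(M,g)$ be an oriented Riemannian manifold of dimension $n+1\ge 2$, with Levi-Civita connection $\nabla$ and curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Let $\pi:TM\to M$ be the projection. Let $K$ be the connection map, which sends the velocity of a curve $v(t)$ in $TM$ to its covariant derivative $\nabla v/dt$.

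For $u\in T_xM$, the pair $(\pi_*,K)$ identifies $T_uTM$ with $T_xM\oplus T_xM$, the horizontal and vertical subspaces. A positive orthonormal basis $E_0,\dots,E_n$ of $T_xM$ gives the following 1-forms and 2-forms on $T_uTM$:
$$
\omega^a=\langle \pi_*\,\cdot\,,E_a\rangle,\qquad
\eta^a=\langle K\,\cdot\,,E_a\rangle,\qquad
\Omega^a=\langle R(\pi_*\,\cdot\,,\pi_*\,\cdot\,)u,E_a\rangle .
$$
Let $\iota_a$ be contraction with the vertical lift of $E_a$, so that $\iota_a\omega^b=0$ and $\iota_a\eta^b=\delta_a^b$. The pointwise operator
$$
\mathcal R=\sum_{a=0}^n\Omega^a\wedge\iota_a
$$
does not depend on the basis. It is the antiderivation with $\mathcal R\omega^a=0$ and $\mathcal R\eta^a=\Omega^a$.

Fix $s>0$ and let $S=\{u\in TM:|u|=s\}$. At $u\in S$, call the basis *adapted* if $E_0=u/s$. In an adapted basis $T_uS=\ker\eta^0$, because $d|u|^2=2\langle u,K\,\cdot\,\rangle$. Also $\Omega^0=0$, because $R(X,Y)$ is skew. So along $S$ the operator $\mathcal R$ contracts only with vectors tangent to $S$. It therefore acts on forms on $S$ and commutes with restriction to $S$.

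In an adapted basis, put $\theta=s\,\omega^0$ and
$$
\alpha_0+\alpha_1+\dots+\alpha_n=(\omega^1+\eta^1)\wedge\dots\wedge(\omega^n+\eta^n),\tag{1}
$$
where $\alpha_i$ collects the monomials with exactly $i$ factors $\eta$. Set $\alpha_{-1}=\alpha_{n+1}=0$. We use the same letters for the restrictions of these forms to $S$.

**Theorem** (Albuquerque [1, Theorem 2.1]). *For $0\le i\le n$, on $S$,*
$$
d\alpha_i=\frac{i+1}{s^2}\,\theta\wedge\alpha_{i+1}+\mathcal R\alpha_i .\tag{2}
$$

**Agreement with the notation of [1].** There $\omega^a=e^a$, $\eta^p=e^{n+p}$ and $\iota_p=e_{n+p}\lrcorner$ for $1\le p\le n$, and $R_{p0jq}=\langle R(E_j,E_q)E_0,E_p\rangle$. Since $u=sE_0$,
$$
\mathcal R\alpha_i=\sum_{0\le j<q\le n}\ \sum_{p=1}^n sR_{p0jq}\;e^j\wedge e^q\wedge(e_{n+p}\lrcorner\,\alpha_i),
$$
which is the curvature term of [1]. The forms are defined in [1] by $\alpha_n=\eta^1\wedge\dots\wedge\eta^n$ and
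$$
\alpha_i(w_1,\dots,w_n)=\frac1{i!(n-i)!}\sum_{\sigma}\operatorname{sgn}(\sigma)\,
\alpha_n(Bw_{\sigma_1},\dots,Bw_{\sigma_{n-i}},w_{\sigma_{n-i+1}},\dots,w_{\sigma_n}),
$$
where the mirror map $B$ satisfies $\eta^p\circ B=\omega^p$. This is the part of degree $n-i$ in $B$ of $\alpha_n(Bw_1+w_1,\dots,Bw_n+w_n)$, so it agrees with (1).

## 2. Earlier proofs, and what is new

For $n=1$, the equations (2) are Cartan's. For Euclidean space they are in Bryant, Griffiths and Grossman [5, p. 32]. There are two known approaches to the general case.

**The original proof.** Albuquerque [1, §§4.1–4.3] constructs a torsion-free connection $D$ on $S$ and uses a calculus of antisymmetrised compositions of forms with endomorphisms. He then evaluates $\sum_j e^j\wedge D_j\alpha_i$ by two computations with sums over permutations. An independent proof for $n=1,2$ is given in [2].

**Moving frames.** This method goes back to Chern [6] for $i=n$, and was used by Borbély [4] for $i=1$. The $\alpha_i$ also belong to the larger families of forms studied by Bernig and Bröcker [3] and by Fu and Wannerer [8]. The simplest earlier derivation for all $i$ that I know is Ghomi's [9, §§2–3]. It is written for the pullbacks of the forms by a unit normal field, but the same calculation works on $S$. It has three stages.

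1. Choose a smooth field of adapted frames, and use both of Cartan's structure equations for it.
2. Remove the connection forms of $u^\perp$ by a special choice of that field. (Alternatively, one can check that their contributions cancel.)
3. Differentiate the signed sum defining $\alpha_i$, reorder the remaining connection terms, and count how often each monomial of $\theta\wedge\alpha_{i+1}$ occurs.

In both approaches most of the work comes from differentiating the direction $u/s$. An adapted frame field on $S$ cannot be parallel even at one point, since the covariant derivative of $u$ is $K\ne0$.

**What is new.** The contribution of this note is the proof in §3. We differentiate a form $\Phi_{i+1}$ on $TM$ whose definition singles out no direction. Ordinary normal coordinates on $M$ then remove *all* the connection terms. The term $(i+1)\,\theta\wedge\alpha_{i+1}$ comes from Euler's identity, with $i+1$ the degree of homogeneity of $\Phi_{i+1}$.

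The proof thus needs no connection on $S$, no field of adapted frames, no permutation sums and no counting. An adapted basis is used only at a single point, to read off the result. The only outside facts used are normal coordinates, the coordinate formula for $R$, and Cartan's formula $\mathcal L_\xi=d\iota_\xi+\iota_\xi d$.

The ingredients have precedents. In Euclidean space, the form $\Phi$ below is the pullback of the volume form by $(x,u)\mapsto x+u$, whose expansion underlies Steiner's formula (see [7]). A complex analogue of $\Phi$ on cotangent bundles is used by Smoczyk, Tsui and Wang [10, §2], who show that it is parallel for a natural connection. Contraction with the radial field is the usual device in the proof of the Poincaré lemma. To my knowledge, these have not previously been combined to prove (2).

## 3. Proof of the theorem

Define a smooth $(n+1)$-form on $TM$ by
$$
\Phi(w_0,\dots,w_n)=\operatorname{vol}_M(\pi_*w_0+Kw_0,\ \dots,\ \pi_*w_n+Kw_n).
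$$
Expand by multilinearity, and let $\Phi_k$ be the sum of the terms in which $K$ occurs $k$ times. In any positive orthonormal basis,
$$
\Phi_0+\dots+\Phi_{n+1}=(\omega^0+\eta^0)\wedge\dots\wedge(\omega^n+\eta^n).\tag{3}
$$

**Step 1: $d\Phi_k=\mathcal R\Phi_k$.** Take positive normal coordinates $x^0,\dots,x^n$ centred at an arbitrary point $x\in M$, with fibre coordinates $v^0,\dots,v^n$. With the summation convention, the components of $\pi_*$ and $K$ in the coordinate frame are
$$
\omega^a=dx^a,\qquad \eta^a=dv^a+\Gamma^a_{qc}\,v^c\,dx^q .
$$
Over $x$ this agrees with our earlier notation. Nearby, (3) holds with an extra factor $\sqrt{\det g}$ on the right.

At $x$ this factor equals $1$, its differential vanishes, and $\Gamma^a_{qc}=0$. In particular $R(\partial_j,\partial_q)\partial_c=(\partial_j\Gamma^a_{qc}-\partial_q\Gamma^a_{jc})\,\partial_a$ at $x$. Hence, at every point of the fibre over $x$,
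$$
d\omega^a=0=\mathcal R\omega^a,\qquad
d\eta^a=v^c\,\partial_j\Gamma^a_{qc}\,dx^j\wedge dx^q=\Omega^a=\mathcal R\eta^a .
$$
Since $d$ and $\mathcal R$ obey the same Leibniz rule, $d\Phi_k=\mathcal R\Phi_k$.

**Step 2: Euler's identity.** Let $\xi$ be the radial vector field on $TM$, with flow $u\mapsto e^tu$. This flow preserves $\pi_*$ and multiplies $K$ by $e^t$, so $\mathcal L_\xi\Phi_k=k\Phi_k$. Since $\xi$ is vertical, $\iota_\xi\Omega^a=0$, and so $\iota_\xi\mathcal R=-\mathcal R\iota_\xi$. Cartan's formula and Step 1 give
$$
d(\iota_\xi\Phi_k)=\mathcal L_\xi\Phi_k-\iota_\xi\, d\Phi_k=k\,\Phi_k+\mathcal R(\iota_\xi\Phi_k).\tag{4}
$$

**Step 3: restriction to $S$.** At $u\in S$ take an adapted basis. Comparing (1) and (3),
$$
\Phi_{i+1}=\omega^0\wedge\alpha_{i+1}+\eta^0\wedge\alpha_i .
$$
Here $\iota_\xi=s\,\iota_0$, and $\eta^0$ vanishes on $T_uS$. Therefore
$$
(\iota_\xi\Phi_{i+1})|_S=s\,\alpha_i,\qquad \Phi_{i+1}|_S=\frac1s\,\theta\wedge\alpha_{i+1}.\tag{5}
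$$
The first equality also shows that $\alpha_i$ is smooth and independent of the adapted basis. Now restrict (4) to $S$ with $k=i+1$, substitute (5), and divide by $s$. The result is (2). $\qquad\blacksquare$

## 4. Two consequences

The proof of the theorem is complete. We add short derivations of its two principal consequences in [1], each of which is obtained there by a further computation with permutations.

**Corollary 1** ([1, Example 3]). *If $M$ has constant sectional curvature $c$, then*
$$
d\alpha_i=\theta\wedge\Big(\frac{i+1}{s^2}\,\alpha_{i+1}-c\,(n-i+1)\,\alpha_{i-1}\Big).
$$

*Proof.* Here $R(X,Y)u=c(\langle Y,u\rangle X-\langle X,u\rangle Y)$, so $\Omega^p=-c\,\theta\wedge\omega^p$ in an adapted basis. The derivation $\sum_p\omega^p\wedge\iota_p$ replaces one factor $\eta^p$ by $\omega^p$ in all possible ways. Applied to $\alpha_i$, it produces each monomial of $\alpha_{i-1}$ once for each of that monomial's $n-i+1$ factors $\omega$. Hence $\mathcal R\alpha_i=-c(n-i+1)\,\theta\wedge\alpha_{i-1}$. $\qquad\blacksquare$

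Give $S$ the Sasaki metric and the orientation used in [1]. For an adapted basis, $\omega^0,\dots,\omega^n,\eta^1,\dots,\eta^n$ is then a positive orthonormal coframe. The next result is essentially the case $k=2$ of Step 1.

**Corollary 2** ([1, Theorem 2.3]). *Let $n\ge2$. At $u\in S$,*
$$
d*\alpha_{n-2}=\operatorname{Ric}(u,K\,\cdot\,)\wedge\pi^*\operatorname{vol}_M .
$$
*In particular, a connected $M$ is Einstein if and only if $\alpha_{n-2}$ is coclosed.*

*Proof.* Let $m$ be a monomial of $\alpha_{n-2}$ in (1). Let $m'$ be the monomial of $\alpha_2$ obtained from $m$ by exchanging the letters $\omega$ and $\eta$. The product $m\wedge m'$ differs from $\alpha_0\wedge\alpha_n$ by $n-2$ transpositions. Thus
$$
m\wedge\omega^0\wedge m'=(-1)^n(-1)^{n-2}\operatorname{vol}_S=\operatorname{vol}_S ,
$$
so $*m=\omega^0\wedge m'$. Summing over $m$ gives $*\alpha_{n-2}=\Phi_2|_S$.

Let $h_a$ be contraction with the horizontal lift of $E_a$. From (3) we have $\iota_a\Phi=h_a\Phi$ and $\Phi_1=\sum_b\eta^b\wedge h_b\Phi_0$, where $\Phi_0=\pi^*\operatorname{vol}_M$. Hence
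$$
\iota_a\Phi_2=h_a\Phi_1=\sum_b\eta^b\wedge h_bh_a\Phi_0 .
$$
Since $\Omega^a\wedge h_bh_a\Phi_0=\langle R(E_a,E_b)u,E_a\rangle\,\Phi_0$ for each $a$ and $b$, Step 1 gives
$$
d\Phi_2=\sum_a\Omega^a\wedge\iota_a\Phi_2=\sum_b\operatorname{Ric}(u,E_b)\,\eta^b\wedge\Phi_0 .
$$
Restricting to $S$ proves the formula.

The restriction vanishes exactly when $\operatorname{Ric}(u,w)=0$ for all $u\in S$ and all $w\perp u$. This says that every nonzero tangent vector is an eigenvector of the Ricci tensor, that is, $\operatorname{Ric}=\lambda g$ for a function $\lambda$. The contracted Bianchi identity then gives $2\,d\lambda=(n+1)\,d\lambda$, so $\lambda$ is constant. $\qquad\blacksquare$
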